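\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\St}{{\rm St}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Ordered Many-Body Eigenstates at the Cost of One Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest eigenstates of a Hamiltonian minimize a weighted energy on the Stiefel manifold, and a quantum computer can hold all of them in one entangled state. Existing routes to this state involve parameter optimization, tomography, or circuits that grow exponentially with the number of steps. In this work, we prepare the $p$ lowest eigenstates coherently and in order with $\tO(1/\gamma\delta)$ queries, where $\gamma$ is the overlap of a trial frame with the low-energy subspace and $\delta$ is the level spacing. Up to logarithms, this is the cost of the ground state alone. No eigenvalue has to be known, and the circuit is cheaper than learning the spectrum, which takes $\Omega(p/\delta)$ queries. Each eigenstate is paired with a label of $\lceil\log_2p\rceil$ qubits. Removing the label with root-mean-square error $\epsilon$ per eigenstate costs a further factor $1/\epsilon$. We prove both bounds optimal up to logarithms, the second through a topological obstruction to choosing eigenvector phases.
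\end{abstract}

\maketitle

\section{Introduction}
Excited states govern the spectra and the low-temperature behavior of molecules and materials, and preparing many of them at once is a basic task for a quantum computer. For a single ground state, the query cost is now settled. With a trial state of overlap $\gamma$ and a gap $\delta$, it is $\Theta(1/\gamma\delta)$ at constant error \cite{LT,JSWW,CGWZ,SW}. For several states, the available approaches include variational deflation and subspace search \cite{VQD,SSVQE}, double-bracket flows \cite{Gluza,DBMEX,Saem}, effective Hamiltonians \cite{Li}, and spectral estimation from many trial states \cite{QFAMES,ZD}.

An ordered set of $p$ orthonormal vectors is a point of the Stiefel manifold \cite{EAS}. Smart and Narang \cite{SN} treated the $p$ lowest eigenstates as a minimizer on this manifold, stored the iterate in $\log_2np$ qubits for a Hilbert space of dimension $n$, and showed how to carry out Riemannian optimization on it. As they point out, their tangent vectors require tomography and circuits of size exponential in the number of qubits, and the measurement cost rises with $p$. This leaves open how efficiently the minimizer can be reached, and in particular whether many ordered eigenstates must cost more than one.

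In this work, we solve the Stiefel problem with $\tO(1/\gamma\delta)$ queries, with no tomography and no further polynomial factor of $p$. We first transfer the ordering of the spectrum to a $p$-dimensional register, where coarse energy comparisons are cheap. We then count levels exactly by combining energy scales. Fine scales are expensive to resolve but contain few levels, and the two effects cancel. This lets one circuit locate and prepare the $k$-th eigenstate for all $k$ in superposition (Theorems~\ref{thm:main} and \ref{thm:clean}). Finally, we give matching lower bounds (Theorem~\ref{thm:lower}).

\section{Theoretical Background}
We describe the problem, the assumptions on the input, and the standard tools that we use. Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\preceq$ is the positive semidefinite order. The parameters $\gamma,\delta,\epsilon$ lie in $(0,1]$, and $1/\gamma\delta$ means $1/(\gamma\delta)$. The notation $\tO$ hides powers of $\log(2/\gamma\delta\epsilon)$ and no dependence on $n$.

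\subsection{Ordered Minimization Over Frames}
Let $H$ be an $n\times n$ Hermitian matrix with $\|H\|\le1$, eigenvalues $\lambda_0\le\dots\le\lambda_{n-1}$, and orthonormal eigenvectors $v_j$. Write $V=(v_0,\dots,v_{p-1})$ and $\St(n,p)=\{Y\in\C^{n\times p}:Y^\dagger Y=I_p\}$. The problem of Ref.~\cite{SN}, in its complex form, is to minimize
\begin{equation}\label{eq:cost}
f_\St(Y)=\tfrac12\Tr Y^\dagger HYK
\end{equation}
over $\St(n,p)$, where $K$ is diagonal with positive decreasing entries. If $\lambda_0<\dots<\lambda_p$, the minimizers are $V$ up to a phase on each column, and their quantum representations are
\begin{equation}\label{eq:psi}
|\Psi_\theta\rangle=\frac1{\sqrt p}\sum_{k=0}^{p-1}e^{i\theta_k}|k\rangle|v_k\rangle .
\end{equation}

\subsection{Trial Frames and Level Spacings}
We start from a trial frame $X\in\St(n,p)$, such as a set of mean-field states. We assume that
\begin{equation}\label{eq:overlap}
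\|X^\dagger v\|\ge\gamma\|v\|\quad\text{for all }v\in\ran V .
\end{equation}
On the Grassmannian, this says that every principal angle between $\ran X$ and $\ran V$ has cosine at least $\gamma$. The individual columns of $X$ need not resemble individual eigenvectors.

We call a level $k<p$ \emph{resolved} if
\begin{equation}\label{eq:resolved}
|\lambda_j-\lambda_k|\ge|j-k|\,\delta\quad\text{for }0\le j\le\min(p,n-1).
\end{equation}
If consecutive gaps up to $\lambda_p$ are at least $\delta$, every level is resolved. The condition is weaker than this, since it allows degeneracies among other levels. A resolved level forces $(p-1)\delta\le2$, so we assume $p\delta\le3$.

\subsection{Manipulating Block Encodings}
A unitary $U$ \emph{encodes} a rectangular matrix $A$ if $A_{ij}=\langle0,i|U|0,j\rangle$. Vectors and numbers are special cases. The input consists of unitaries $U_H$ and $U_X$ encoding $H$ and $X$, which may be inverted and controlled. A circuit has \emph{cost} $(T,T')$ if it makes $\tO(T)$ queries to $U_H$ and $\tO(T')$ queries to $U_X$. We use four standard tools, the first three from Ref.~\cite{GSLW} and the last from Ref.~\cite{BHMT}.

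\textbf{T1.} Adjoints, products, convex combinations, multiples by scalars of modulus at most one, and $I-A^\dagger A$ can be encoded with $O(1)$ calls to each ingredient.

\textbf{T2.} Let $f$ be a real even or odd polynomial of degree $d$ with $|f|\le1$ on $[-1,1]$. Then $d$ calls to an encoding of $A$ encode its singular value transform. This is $f(\sqrt{A^\dagger A})$ for even $f$, and $Ag(A^\dagger A)$ for odd $f(s)=sg(s^2)$.

\textbf{T3.} For $s,\eta\in(0,1)$ there is an odd real polynomial $S$ of degree $O(s^{-1}\log(2/\eta))$ with $|S|\le1$ on $[-1,1]$ and $S\ge1-\eta$ on $[s,1]$. Applied through T2 to an encoded vector $\phi$ with $\|\phi\|\ge s$, it prepares $\phi/\|\phi\|$ within $\sqrt{2\eta}$. The error bound includes the phase and the return of all ancillas to zero.

\textbf{T4.} An encoded real number can be estimated within $\xi$, with failure probability $\eta$, using $O(\xi^{-1}\log(2/\eta))$ calls. This follows from amplitude estimation of a Hadamard test and taking a median.

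For $a<b$, a \emph{step} $h_{a,b}$ is a function with values in $[0,1]$ that equals $1$ up to $a$ and $0$ from $b$ on. Applying $(1-S)/2$ to $(H-y)/20$, with $y=(a+b)/2$, encodes a step $h_{a,b}(H)$ within $\eta$ at cost $(1/(b-a),0)$. All our thresholds satisfy $|y|\le10$. They enter only through a rotation angle, so they can be held in a quantum register.

We take $\eta$ to be a fixed large power of $\gamma\delta\epsilon/2$ and treat encodings of accuracy $O(\eta)$ as exact. Appendix~\ref{app:precision} justifies this.

\section{Representing the Spectrum on an Index Register}
The usual first move is to project $X$ onto the low-energy subspace and orthonormalize it. One such projection already costs $1/\gamma\delta$, and ordering the levels would call it about $p$ times. We instead work in the index space $\C^p$ and pay only for the energy resolution that each step needs.

\subsection{The Flag of a Trial Frame}
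By Eq.~\eqref{eq:overlap}, the vectors $X^\dagger v_0,\dots,X^\dagger v_{p-1}$ form a basis of $\C^p$. Let $q_0,\dots,q_{p-1}$ be their Gram--Schmidt orthonormalization. Then
\begin{equation}\label{eq:triangular}
\langle v_i|X|q_j\rangle=0\ \ (i<j),\qquad r_j:=\langle v_j|X|q_j\rangle\in[\gamma,1].
\end{equation}
The lower bound holds because $r_j=\|X^\dagger(v_j-v)\|$ for some $v$ in the span of the earlier eigenvectors.

We assign the energy $\lambda_j$ to $q_j$. For an interval $\mathcal I$, let $Q_{\mathcal I}$ project onto the $q_j$ with $\lambda_j\in\mathcal I$. We write $Q_{\le a}$, $Q_{<b}$, and so on for half-lines. These projectors are never computed classically.

\subsection{Energy Comparators}
The first lemma compares the assigned energy with a threshold. It needs no spectral gap.

\begin{lemma}\label{lem:comp}
For $a<b$ there is a Hermitian matrix $C_{a,b}$ with
\begin{equation}\label{eq:comp}
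Q_{\le a}\preceq C_{a,b}\preceq Q_{<b}
\end{equation}
such that $C_{a,b}$ and $I-C_{a,b}$ can be encoded at cost $(1/\gamma(b-a),\,1/\gamma)$.
\end{lemma}
\begin{proof}
Take equally spaced points $a=a_0<\dots<a_m=b$, with $m=\lceil\log_2(1/\eta)\rceil$. Let $d$ be the least odd integer with $d\ge2/\gamma$, and put
\begin{equation*}
f(s)=\frac{\sin(d\arcsin s)}{ds}.
\end{equation*}
This is an even polynomial of degree $d-1$ with $f(0)=1$, $|f(s)|\le1$, and $|sf(s)|\le1/d$. Define
\begin{equation*}
A_i=h_{a_{i-1},a_i}(H)X,\qquad F_i=f\Big(\sqrt{A_i^\dagger A_i}\Big).
\end{equation*}

If $\lambda_j\ge a_i$, Eq.~\eqref{eq:triangular} shows that $Xq_j$ contains only energies of at least $a_i$. Hence $A_iq_j=0$ and $F_iq_j=q_j$. Being Hermitian, $F_i$ also preserves $\ran Q_{<a_i}$.

Now let $y\in\ran Q_{\le a_{i-1}}$. Then $y=X^\dagger v$, where $v\in\ran V$ contains only energies up to $a_{i-1}$. Thus $y=A_i^\dagger v$ and $\|v\|\le\|y\|/\gamma$, which gives
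\begin{equation*}
\|F_iy\|\le\|F_iA_i^\dagger\|\,\|v\|\le\frac{\|y\|}{d\gamma}\le\frac{\|y\|}2 .
\end{equation*}
Since $F_iy\in\ran Q_{\le a_i}$, the argument repeats with $F_{i+1}$. The contraction $G=F_m\cdots F_1$ therefore satisfies $\|GQ_{\le a}\|\le\eta$. Both $G$ and $G^\dagger$ fix every vector of $\ran Q_{\ge b}$.

Set $C_{a,b}=I-Q_{>a}G^\dagger GQ_{>a}$. It obeys Eq.~\eqref{eq:comp} and is within $2\eta$ of $I-G^\dagger G$. Encoding $G$ takes at most $md$ calls to $U_X$ and to steps of width $(b-a)/m$.
\end{proof}

Equation~\eqref{eq:comp} implies that $C_{a,b}$ is the identity on energies up to $a$ and vanishes on energies from $b$ on. Its action in between is unknown, and we will not need it.

\subsection{Lifting to Eigenvectors}
To pass from $q_k$ to $v_k$, we could amplify the amplitude $r_k$. This would multiply the cost of preparing $q_k$ by another $1/\gamma$. A kernel projection avoids the loss.

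\begin{lemma}\label{lem:lift}
Let $k$ be resolved. Given $x$ with $|x-\lambda_k|\le\delta/5$, we can encode $\beta|v_k\rangle\langle q_k|$ at cost $(1/\gamma\delta,\,1/\gamma)$, where $\beta>0$ and $1/\beta=O(\log(2/\gamma))$.
\end{lemma}
\begin{proof}
The steps $h_{x+\delta/5,\,x+4\delta/5}(H)$ and $h_{x-4\delta/5,\,x-\delta/5}(H)$ are the projectors $\Pi_{\le k}$ and $\Pi_{<k}$ onto the eigenvectors with those indices. For $0<t\le1$ we can thus encode the map
\begin{equation*}
B_t(y,v)=\tfrac12\big(\Pi_{\le k}Xy-t\,\Pi_{\le k}(I-\Pi_{<k})v\big)
\end{equation*}
from $\C^p\oplus\C^n$ to $\C^n$. Its range lies in $\ran\Pi_{\le k}$, and $B_tB_t^\dagger\succeq\frac{\gamma^2}4\Pi_{\le k}$ by Eq.~\eqref{eq:overlap}. Its nonzero singular values are therefore at least $\gamma/2$. The polynomial $1-S^2$, with $s=\gamma/2$, encodes the projector onto $\ker B_t$ at the stated cost.

By Eq.~\eqref{eq:triangular}, this kernel is the orthogonal sum of the vectors $(q_j,0)$ with $j>k$, the space $\{(0,v):v\perp v_k\}$, and the vector $(tq_k,r_kv_k)$. The block of its projector from $\C^p$ to $\C^n$ is
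\begin{equation*}
\frac{tr_k}{t^2+r_k^2}\,|v_k\rangle\langle q_k| .
\end{equation*}
Average this over $t=2^{-i}$ for $0\le i\le\lceil\log_2(1/\gamma)\rceil$. All coefficients are positive. One value has $1\le r_k/t\le2$, and its coefficient is at least $2/5$.
\end{proof}

\section{Counting Levels Across Energy Scales}
We now find $\lambda_k$ from $k$ alone. Let $L\ge0$ be the least integer with $9^L\ge p$. For $0\le m\le L$, define
\begin{equation}\label{eq:scales}
N_m=9^{L-m},\qquad w_m=\frac{N_m\delta}{10},\qquad\kappa=\frac1{2\sqrt{L+1}} .
\end{equation}
Note that $p\le N_0\le9p$ and $w_0\le2.7$.

\subsection{Nested Windows}
For a center $x$, define the window
\begin{equation*}
W_m=C_{x+2w_m,\,x+3w_m}\big(I-C_{x-3w_m,\,x-2w_m}\big).
\end{equation*}
By Eq.~\eqref{eq:comp}, the product equals the difference of the two comparators. Hence $W_m$ is Hermitian and
\begin{equation}\label{eq:window}
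Q_{[x-2w_m,\,x+2w_m]}\preceq W_m\preceq Q_{(x-3w_m,\,x+3w_m)} .
\end{equation}
In particular, $W_{m+1}W_m=W_{m+1}$.

For a resolved level $k$, put $P_m=Q_{(\lambda_k-5w_m,\,\lambda_k+5w_m)}$. Any $q_j$ in its range has $|j-k|<N_m/2$, and $N_m$ is odd, so
\begin{equation}\label{eq:rank}
{\rm rank}\,P_m\le N_m .
\end{equation}
If $|x-\lambda_k|\le2w_m$, then $W_m\preceq P_m$. At the last scale, $|x-\lambda_k|\le2w_L=\delta/5$ gives $W_L=|q_k\rangle\langle q_k|$.

We apply the windows in sequence and triple the amplitude between them. The vector $\phi$ below may include an auxiliary register, on which the windows act trivially.

\begin{lemma}\label{lem:zoom}
Let $k$ be resolved and $|x-\lambda_k|\le2w_\ell$. Let $\phi$ be a vector encoded without queries, with $\|P_m\phi\|\le\kappa3^{-m}$ for all $m\le\ell$. Then for each $m\le\ell$ we can encode
\begin{equation}\label{eq:zoom}
\phi_m=c_m3^mW_m\phi,\qquad c_m=\prod_{i<m}\Big(1-\tfrac43\|\phi_i\|^2\Big),
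\end{equation}
at cost $(1/\gamma w_m,\,3^m/\gamma)$. Moreover, $\|\phi_m\|\le\kappa$ and $2/3\le c_m\le1$.
\end{lemma}
\begin{proof}
Set $\phi_0=W_0\phi$. Applying T2 with the polynomial $3s-4s^3$, and then the next window, encodes
\begin{equation}\label{eq:recursion}
\phi_{m+1}=\big(3-4\|\phi_m\|^2\big)W_{m+1}\phi_m
\end{equation}
with three calls to $\phi_m$. Equation~\eqref{eq:zoom} follows from the nesting of the windows. By induction, $\|\phi_m\|\le3^m\|P_m\phi\|\le\kappa$ and $1\ge c_m\ge1-\frac43L\kappa^2\ge\frac23$.

The circuit for $\phi_m$ calls $W_i$ a total of $3^{m-i}$ times. Since $w_i=9^{m-i}w_m$,
\begin{equation*}
\sum_{i\le m}\frac{3^{m-i}}{\gamma w_i}\le\frac3{2\gamma w_m},\qquad\sum_{i\le m}\frac{3^{m-i}}\gamma\le\frac{3^{m+1}}{2\gamma}.\qedhere
\end{equation*}
\end{proof}

Our main choice of initial vector is
\begin{equation}\label{eq:omega}
\phi=\kappa\sqrt{\frac p{N_0}}\,|\Omega\rangle,\qquad|\Omega\rangle=\frac1{\sqrt p}\sum_{j<p}|j\rangle|j\rangle .
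\end{equation}
It satisfies the hypothesis, because $\|P_m\phi\|^2\le\kappa^2N_m/N_0$ by Eq.~\eqref{eq:rank}.

\subsection{A Telescoping Level Count}
Write $C_m=C_{x-w_m,\,x+w_m}$. Its trace counts the levels below $x$ at resolution $w_m$. Estimating $\Tr C_L$ directly to constant accuracy takes $p$ calls of cost $1/\gamma\delta$. The next lemma removes the factor $p$.

\begin{lemma}\label{lem:count}
Suppose that $\ell=0$, or that $|x-\lambda_k|\le2w_{\ell-1}$ for a resolved level $k$. Then $\Tr C_\ell$ can be estimated within $1/4$, with failure probability $\eta$, at cost $(1/\gamma\delta,\,p/\gamma)$.
\end{lemma}
\begin{proof}
With $D_m=C_{m+1}-C_m$,
\begin{equation*}
\Tr C_\ell=\Tr C_0+\sum_{m<\ell}\Tr D_m .
\end{equation*}
The first term is $p\langle\Omega|C_0\otimes I|\Omega\rangle$. T4 estimates it within $1/8$ using $\tO(p)$ calls, and $p/w_0\le10/\delta$.

By Eq.~\eqref{eq:comp}, $D_m$ is supported on $\ran Q_{(x-w_m,\,x+w_m)}$ and has norm at most one. Thus $W_mD_mW_m=D_m$. For the vector in Eq.~\eqref{eq:omega}, Lemma~\ref{lem:zoom} gives
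\begin{equation}\label{eq:bm}
b_m:=\langle\phi_m|D_m\otimes I|\phi_m\rangle=\frac{c_m^2\kappa^2}{N_m}\Tr D_m .
\end{equation}
Both $b_m/2$ and $\|\phi_m\|^2$ are encoded numbers by T1. For each $m<\ell$, estimate $b_m$ and $\|\phi_m\|^2$ within $\xi/N_m$, where $\xi=\kappa^2/[32(L+1)]$. Clip the second estimate to $[0,\kappa^2]$.

The factor $c_m$ involves only coarser scales, which have been measured more accurately. Its estimate $\hat c_m$ from Eq.~\eqref{eq:zoom} lies in $[2/3,1]$ and satisfies
\begin{equation*}
|\hat c_m-c_m|\le\frac43\sum_{i<m}\frac\xi{N_i}\le\frac\xi{6N_m}.
\end{equation*}
On $[2/3,1]$, the function $c^{-2}$ is at most $9/4$ and has Lipschitz constant $27/4$. Since $|b_m|\le\kappa^2$,
\begin{equation*}
\Big|\frac{N_m\hat b_m}{\kappa^2\hat c_m^2}-\Tr D_m\Big|\le\frac{9\xi}{4\kappa^2}+\frac{9\xi}8\le\frac1{8(L+1)} .
\end{equation*}
The errors therefore sum to at most $1/4$. We give each estimate failure probability $\eta/(2L+1)$.

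Scale $m$ uses $\tO(N_m)$ calls of cost $(1/\gamma w_m,\,3^m/\gamma)$. The result follows from $N_m/w_m=10/\delta$ and $3^mN_m\le9p$.
\end{proof}

\subsection{Locating a Level}
\begin{lemma}\label{lem:locate}
Given a resolved index $k$, we can find $x$ with $|x-\lambda_k|\le\delta/5$, with failure probability $\tO(\eta)$, at cost $(1/\gamma\delta,\,p/\gamma)$.
\end{lemma}
\begin{proof}
We maintain an interval containing $\lambda_k$, starting from $[-1,1]$. A step at scale $\ell$ estimates $\Tr C_\ell$ at the midpoint $x$. If the estimate exceeds $k+\frac12$, then $\Tr C_\ell>k$, and Eq.~\eqref{eq:comp} gives $\lambda_k<x+w_\ell$. Otherwise $\Tr C_\ell<k+1$, which gives $\lambda_k>x-w_\ell$. Intersecting with this half-line reduces the length from $s$ to at most $s/2+w_\ell$.

At scale $0$, $O(\log(2/\delta))$ steps bring the length to at most $3w_0$. At each later scale $\ell$, five steps bring it from $3w_{\ell-1}=27w_\ell$ to at most $(2+25/32)w_\ell<3w_\ell$. During these steps $|x-\lambda_k|\le\frac32w_{\ell-1}$, so Lemma~\ref{lem:count} applies. The final midpoint is within $\frac32w_L<\delta/5$ of $\lambda_k$.
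\end{proof}

\section{Preparing the Stiefel Minimizer}
We combine the lemmas in two ways and then show that neither bound can be improved beyond logarithms. The circuits of Theorems~\ref{thm:main} and \ref{thm:clean} use the index register only as a control. If the oracles act on $a$ qubits, the circuits use $\tO(a)$ qubits and $\tO(a)$ additional two-qubit gates per query. This is because all other operations are reflections, rotations, and arithmetic on registers of that size.

\subsection{Ordered Eigenstates with Labels}
Let $\bar q_k$ be the complex conjugate of $q_k$. The product $|v_k\rangle|\bar q_k\rangle$ does not depend on the phase chosen for $v_k$.

\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{eq:overlap}. There is a measurement-free circuit $\U$ of cost $(1/\gamma\delta,\,p/\gamma)$ such that
\begin{equation*}
\Big\|\,\U\sum_k\alpha_k|k\rangle|0\rangle-\sum_k\alpha_k|k\rangle|v_k\rangle|\bar q_k\rangle|0\rangle\Big\|\le\epsilon
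\end{equation*}
for every unit vector $\alpha$ supported on resolved levels. The total number of queries is $\tO(1/\gamma\delta)$, with polylogarithmic dependence on $1/\epsilon$.
\end{theorem}
\begin{proof}
Fix a resolved $k$. Run Lemma~\ref{lem:locate} with all measurements deferred. Up to weight $\tO(\eta)$, this gives a superposition of values $x$ with $|x-\lambda_k|\le\delta/5$.

For each such $x$ we have $W_L=|q_k\rangle\langle q_k|$. Lemma~\ref{lem:zoom} with Eq.~\eqref{eq:omega} then encodes $c_L\kappa|q_k\rangle|\bar q_k\rangle$, and Lemma~\ref{lem:lift} turns this into $\beta c_L\kappa|v_k\rangle|\bar q_k\rangle$. The coefficient is positive and its inverse is $\tO(1)$. With $\tO(1)$ calls, T3 prepares $|v_k\rangle|\bar q_k\rangle$ with clean ancillas.

This state, including its phase, is the same for all these $x$. Up to $\tO(\sqrt\eta)$, it is therefore unentangled with the registers of the first stage, which we now run in reverse. Errors for different $k$ are orthogonal, so the bound extends to superpositions. The total query count follows from $p\le3/\delta$.
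\end{proof}

On input $|k\rangle$, the circuit prepares the $k$-th excited state without knowledge of its energy. If all levels are resolved, a uniform input gives all $p$ eigenstates in order. The labels do not affect observables that are diagonal in the index, such as the operator $K\otimes H$ that measures Eq.~\eqref{eq:cost}. Transition amplitudes between eigenstates require us to remove them.

\subsection{Removing the Labels}
For a circuit $\U$, define the error in column $k$ by
\begin{equation}\label{eq:ek}
e_k=\min_\theta\big\|\,\U|k\rangle|0\rangle-e^{i\theta}|k\rangle|v_k\rangle|0\rangle\big\| .
\end{equation}
We replace $|\Omega\rangle$ by a random reference vector, which fixes the phases. The following lemma is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
There are integers $M,R=\tO(1)$ and a random vector $z\in\C^p$, independent of the input, such that $z/\sqrt{pR}$ is encoded with $\tO(1)$ gates. For each resolved $k$, with probability at least $1-\epsilon^2/8$,
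\begin{equation*}
\|P_mz\|^2\le4MRN_m\ \ (0\le m\le L),\qquad|\langle q_k|z\rangle|^2\ge\frac{\epsilon^2}{32R}.
\end{equation*}
\end{lemma}

\begin{theorem}\label{thm:clean}
Assume Eq.~\eqref{eq:overlap}. There is a random measurement-free circuit, drawn independently of $H$ and $X$, with $\E\,e_k^2\le\epsilon^2$ for every resolved $k$. Its cost is $(1/\gamma\delta\epsilon,\ p/\gamma+\sqrt p/\gamma\epsilon)$.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $\phi=\kappa z/\sqrt{4MRN_0}$ in the preparation stage. On the event of Lemma~\ref{lem:random}, Lemmas~\ref{lem:zoom} and \ref{lem:lift} encode
\begin{equation*}
\frac{\beta c_L\kappa}{\sqrt{4MR}}\,\langle q_k|z\rangle\,|v_k\rangle
\end{equation*}
at cost $(1/\gamma\delta,\,\sqrt p/\gamma)$. The inverse norm of this vector is $\tO(1/\epsilon)$, and its phase does not depend on $x$. Amplification and uncomputation give $e_k\le\epsilon/2$. Outside the event, $e_k^2\le2$. Hence $\E\,e_k^2\le\epsilon^2/4+\epsilon^2/4$.
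\end{proof}

This yields the state sought in Ref.~\cite{SN}. A few small gaps have only a small effect on it.

\begin{corollary}\label{cor:psi}
On a uniform index state, the circuit of Theorem~\ref{thm:clean} outputs $|\psi\rangle$ with $\E\min_\theta\|\psi-\Psi_\theta\otimes|0\rangle\|^2\le\epsilon^2$ if all levels are resolved. In general the bound is $\epsilon^2+8\nu/p$, where $\nu$ is the number of consecutive gaps up to $\lambda_p$ that are smaller than $2\delta$.
\end{corollary}
\begin{proof}
The squared error is $p^{-1}\sum_ke_k^2$, so it suffices to show that at most $4\nu$ levels are unresolved. If Eq.~\eqref{eq:resolved} fails for some $j>k$, more than half of the $j-k$ gaps between these levels are smaller than $2\delta$. Take the least such $k$, cover the indices $[k,j)$, and continue from $j$. The resulting disjoint intervals cover all such $k$ and have total length at most $2\nu$. The case $j<k$ is symmetric.
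\end{proof}

We can also erase the index, or move the factor $1/\epsilon$ into a one-time classical table.

\begin{corollary}\label{cor:more}
Suppose that all levels are resolved.

(a) At the cost of Theorem~\ref{thm:clean}, we can implement $|k\rangle\mapsto e^{i\theta_k}|v_k\rangle$ with mean-square error $O(\epsilon^2)$ in each column. For $p=n$ and $X=I$, this is the sorted eigenbasis transform of $H$, with $\tO(1/\delta\epsilon)$ queries.

(b) With probability $1-\epsilon$, a preprocessing stage of $\tO(p/\gamma\delta)$ queries yields a table of $\tO(p)$ bits with the following property. Given the table, each use of a circuit with $\tO(1/\gamma\delta)$ queries achieves $\max_ke_k\le\epsilon$.
\end{corollary}
\begin{proof}
(a) On $|v_k\rangle$, phase estimation with Hamiltonian simulation \cite{LC} finds $y$ with $|y-\lambda_k|\le\delta/5$ using $\tO(1/\delta)$ queries. At $x=y-\delta/2$ we have $\lambda_{k-1}<x-w_L$ and $x+w_L<\lambda_k$, so $\Tr C_L=k$. Lemma~\ref{lem:count} applies and recovers $k$ by rounding. Subtract it from the index register and uncompute.

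(b) For each $k$, record an $x$ from Lemma~\ref{lem:locate}. Draw vectors $z$ from Lemma~\ref{lem:random} with error parameter $1/2$. For any $z$, Eq.~\eqref{eq:recursion} produces a multiple of $q_k$, because $W_L$ has rank one. With constant probability its inverse norm is $\tO(1)$, which T4 certifies with $\tO(1)$ calls. Record the description of a certified $z$. The final circuit looks up $(x,z)$, encodes $\phi_L$, lifts, amplifies, and reverses the lookup.
\end{proof}

\subsection{Lower Bounds}
The bounds below count only queries to $U_H$. They hold when $X$ is known explicitly and every level is resolved. The proofs are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $2\le p\le1/4\delta$. The following worst-case bounds hold when $n$ is allowed to be large enough.

(a) Preparing any state $p^{-1/2}\sum_k|k\rangle|v_k\rangle|\chi_k\rangle$ with unit vectors $\chi_k$, or a mixture of such states, within trace distance $1/20$ takes $\Omega(1/\gamma\delta)$ queries.

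(b) For $\epsilon\le1/12$, a random measurement-free circuit that is drawn independently of the input and has $\E\,e_k^2\le\epsilon^2$ for all $k$ makes $\Omega(1/\gamma\delta\epsilon)$ queries.

(c) Listing $\lambda_0,\dots,\lambda_{p-1}$ within $\delta/3$, with probability $2/3$, takes $\Omega(p/\delta)$ queries, even for $\gamma=1$.
\end{theorem}

Parts (a) and (b) match Theorems~\ref{thm:main} and \ref{thm:clean}. Part (c) shows that at constant overlap, any method that first learns the spectrum needs a factor $p$ more queries, up to logarithms.

\section{Discussion}

\begin{table*}
\caption{Hamiltonian queries for multiple eigenstates. The first three rows have their own assumptions. In the third, $g$ is the distance from the target energy to the nearest pole of the effective Hamiltonian. The fourth row is our estimate for a direct use of standard tools.}
\label{tab:compare}
\begin{tabular}{l|l|l}
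Approach & Output & Queries \\ \hline
Riemannian optimization \cite{SN} & ordered frame & no bound; exponential tomography per step\\
Double-bracket recursion \cite{DBMEX} & ordered frame & exponential in the number of steps\\
Effective Hamiltonian \cite{Li} & energies and eigenbasis & $\tO(p^3/g^2\epsilon)$ per evaluation\\
Projection and exact counting & ordered frame with labels & $\tO(p/\gamma\delta)$\\
Ground-state preparation \cite{JSWW,CGWZ,SW} & $v_0$ only & $\Theta(1/\gamma\delta)$ at constant error\\ \hline
Theorem~\ref{thm:main} & ordered frame with labels & $\widetilde\Theta(1/\gamma\delta)$\\
Theorem~\ref{thm:clean} & ordered frame & $\widetilde\Theta(1/\gamma\delta\epsilon)$
\end{tabular}
\end{table*}

\textbf{Comparison with Earlier Approaches.} Table~\ref{tab:compare} summarizes the closest results. The objective and the state in Eq.~\eqref{eq:psi} are those of Ref.~\cite{SN}, which also proposes solving the problem by logarithmically many block diagonalizations. Our windows have a similar hierarchical structure, but they tolerate unsharp boundaries and come with a cost bound. Recent double-bracket algorithms follow the gradient flow of Eq.~\eqref{eq:cost} without tomography \cite{DBMEX,Saem}. Reference~\cite{DBMEX} proves convergence from almost every start and gives local rates, while its compiled circuit triples at each step.

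The methods of Refs.~\cite{Li,QFAMES,ZD} extract classical spectral data, and they also handle degenerate clusters. Whenever they list $p$ separated levels, Theorem~\ref{thm:lower}(c) applies. Filters for a single excited state \cite{LT2} select it by its energy, whereas we select it by its rank. Even if all energies are supplied, amplifying one level out of the projected frame in the standard way costs $\tO(\sqrt p/\gamma\delta)$. We know of no earlier algorithm that prepares an ordered eigenframe at the ground-state cost.

\textbf{Sources of the Techniques.} Selecting the $k$-th eigenvalue by bisection on level counts is classical \cite{Lee}. Repeated tripling is the recursive amplification of Ref.~\cite{AA}, and it underlies variable-time amplification and estimation \cite{Amb,CGJ,LS}. The telescoping sum follows the idea of multilevel Monte Carlo \cite{Giles}. Lemma~\ref{lem:lift} adapts Dalzell's kernel method for linear systems \cite{Dalzell}, including the search over scales. The lower bounds use the adversary method \cite{Adv} and the nontrivial line bundle behind the Berry phase \cite{Simon}. Topological arguments for oracle circuits appear in Ref.~\cite{GST}.

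The new ingredients are the comparators on the Gram--Schmidt flag, the level count whose cost is the same at every scale, and the quantitative bound on fixing phases. The comparators are what keep the dependence on $\gamma$ linear.

\textbf{Limitations and Open Directions.} The circuits are intended for fault-tolerant hardware, and they reach the minimizer by filtering rather than by descent. They need the overlap in Eq.~\eqref{eq:overlap}, which can be exponentially small for a poor trial frame. The parameter $p$ still enters through $\delta\le3/p$, and we give no guarantee for unresolved levels. For real $H$, the output columns are real only up to phases.

We have not optimized the logarithms, and we do not claim that the number of queries to $U_X$ is separately optimal. Theorem~\ref{thm:lower}(b) concerns the error in each column. When only the average error of Corollary~\ref{cor:psi} matters and $p$ is large, the best joint dependence on $\gamma$ and $\epsilon$ remains open.

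\section{Conclusion}
The Stiefel formulation asks for many eigenstates together with their order. We have shown that, given a trial frame, a quantum computer can supply both with the number of queries needed for one ground state, up to logarithms. The order is computed in superposition and then erased, so the circuit avoids the larger cost of learning the spectrum. Choosing a phase for each eigenvector without advice adds a factor $1/\epsilon$, and this factor is necessary.

\appendix
\onecolumngrid

\section{Precision of the Encodings}\label{app:precision}
\begin{lemma}\label{lem:round}
Suppose that $U$ encodes $A'$, with $\|A-A'\|\le\eta$ and $\|A\|\le1$. After adding an idle ancilla, there is a unitary $\tilde U$ that encodes $A$ and satisfies $\|\tilde U-U\|=O(\sqrt\eta)$.
\end{lemma}
\begin{proof}
The restriction of $U$ to its input subspace has the form $Y'=A'+J(I-A'^\dagger A')^{1/2}$. Here $J$ is an isometry into the complement of the output subspace, for which the idle ancilla makes room. The map $Y=A+J(I-A^\dagger A)^{1/2}$ is also an isometry. The inequality $\|\sqrt B-\sqrt{B'}\|\le\|B-B'\|^{1/2}$ gives $\|Y-Y'\|\le\zeta:=\eta+\sqrt{2\eta}$. We may assume $\zeta<1/2$. The operator
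\begin{equation*}
Z=YY'^\dagger+(I-YY^\dagger)(I-Y'Y'^\dagger)
\end{equation*}
is within $2\zeta$ of $I$. It sends $Y'$ to $Y$, and it maps the complement of $\ran Y'$ into the complement of $\ran Y$. Its unitary polar factor $\tilde Z$ therefore satisfies $\tilde ZY'=Y$ and $\|\tilde Z-I\|\le4\zeta$. Take $\tilde U=\tilde ZU$.
\end{proof}

We apply the lemma separately for each value of the control registers. First, we replace every step circuit by an exact encoding. The comparator circuits then have error $O(\eta)$, as do the kernel projections whenever Lemma~\ref{lem:lift} applies. We replace these as well. The resulting ideal circuit is the one analyzed in the text. If $T$ calls are replaced in total, it differs from the actual circuit by $O(T\sqrt\eta)$. Since $T$ is at most $(\gamma\delta\epsilon)^{-1}$ times a polynomial in $\log(2/\gamma\delta\epsilon\eta)$, choosing $\eta=(\gamma\delta\epsilon/2)^c$ for a large constant $c$ makes this difference and all failure amplitudes smaller than any fixed fraction of $\epsilon$.

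\section{A Random Reference Vector}\label{app:random}
Here we prove Lemma~\ref{lem:random}. Choose $R,M\ge2$ as small as possible with $(11/12)^R\le\epsilon^2/32$ and $R(L+1)2^{-M}\le\epsilon^2/32$. Let $s_1,\dots,s_R\in\{\pm1\}^p$ be independent vectors, each with uniform $2M$-wise independent entries. Such entries are computed with $\tO(1)$ gates from a random polynomial of degree below $2M$ over a binary field with at least $p$ elements. Let $g$ be uniform on the unit sphere of $\C^R$, and set $z=\sum_ig_is_i$. Preparing $p^{-1/2}\sum_ig_i|i\rangle|s_i\rangle$ and projecting the first register onto its uniform state encodes $z/\sqrt{pR}$.

For a unit vector $y$, Khintchine's inequality gives $(\E|\langle y|s_i\rangle|^{2M})^{1/M}\le2M$. Only moments up to order $2M$ occur, so limited independence suffices. Summing over a basis of $\ran P_m$ with Minkowski's inequality gives $\E\|P_ms_i\|^{2M}\le(2MN_m)^M$. By Markov's inequality and a union bound, all $\|P_ms_i\|^2$ are at most $4MN_m$, except with probability $\epsilon^2/32$. The Cauchy--Schwarz inequality then gives $\|P_mz\|^2\le4MRN_m$.

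Next, $y_i=\langle q_k|s_i\rangle$ has $\E|y_i|^2=1$ and $\E|y_i|^4\le3$. The Paley--Zygmund inequality gives $|y_i|^2\ge1/2$ with probability at least $1/12$. Hence $\sum_i|y_i|^2\ge1/2$, except with probability $\epsilon^2/32$. For fixed nonzero $y$, the ratio $|\sum_ig_iy_i|^2/\sum_i|y_i|^2$ is at most $t$ with probability $1-(1-t)^{R-1}\le Rt$. Taking $t=\epsilon^2/16R$ proves the second bound. The three failure probabilities sum to $\epsilon^2/8$.

\section{Proofs of the Lower Bounds}\label{app:lower}
All instances have $\|H\|\le1/2$, and we use the encoding
\begin{equation*}
U_H=\begin{pmatrix}H&\sqrt{I-H^2}\\ \sqrt{I-H^2}&-H\end{pmatrix}.
\end{equation*}
Expanding the square root in a power series gives
\begin{equation}\label{eq:lip}
\|U_H-U_{H'}\|\le2\|H-H'\| .
\end{equation}

\subsection{Ordering and Listing the Levels}
Consider diagonal Hamiltonians with $J$ rows of $N$ basis states $|j,m\rangle$, and possibly some further states of fixed energy. An input $y$ specifies a marked position $m_j$ and a bit $b_j$ in each row. The marked state has energy $E_j(b_j)$, and the rest of the row has energy zero. Two inputs are neighbors if they agree outside one row $j$ and have opposite bits in that row. Each input has $JN$ neighbors. Let $\tau$ bound $\|H_y-H_{y'}\|$ for neighbors.

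We claim that computing the parity of $b$ with probability $2/3$ takes
\begin{equation}\label{eq:adv}
T=\Omega\big(J\sqrt N/\tau\big)
\end{equation}
queries. Purify the algorithm, let $\psi_y$ be its state on input $y$, and put $\Phi=\sum\langle\psi_y|\psi_{y'}\rangle$, summed over ordered pairs of neighbors. If there are $Y$ inputs, then $\Phi=JNY$ initially. Neighbors have opposite parity, so $|\Phi|\le\frac{2\sqrt2}3JNY$ at the end.

Let $\alpha_y(j,m)$ be the norm of the part of $\psi_y$ that queries $|j,m\rangle$. The oracles of two neighbors differ only at $|j,m_j\rangle$ and $|j,m_j'\rangle$, and by at most $2\tau$ there. By symmetry and the Cauchy--Schwarz inequality, one query changes $\Phi$ by at most
\begin{equation*}
4\tau\sum\alpha_y(j,m_j)\,\alpha_{y'}(j,m_j)\le4\tau\Big(\sum\alpha_y(j,m_j)^2\Big)^{1/2}\Big(\sum\alpha_{y'}(j,m_j)^2\Big)^{1/2}\le4\tau\sqrt{NY}\sqrt Y .
\end{equation*}
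In the first factor, each pair $(y,j)$ occurs $N$ times. In the second, the neighbors of a fixed $y'$ correspond one-to-one with the positions $(j,m_j)$. This proves Eq.~\eqref{eq:adv}.

For Theorem~\ref{thm:lower}(a), take $J=\lfloor p/2\rfloor$ and $N=\lfloor\gamma^{-2}\rfloor$, with
\begin{equation*}
E_j(0)=-j\delta,\qquad E_j(1)=-(p+j)\delta,\qquad1\le j\le J .
\end{equation*}
Add $p-J$ fixed states with energies $-(J+i)\delta$ for $1\le i\le p-J$. The columns of $X$ are these states and the uniform superpositions over each row. All levels are resolved, and Eq.~\eqref{eq:overlap} holds.

The $i$-th fixed state has index $k=p-J-i+\sum_jb_j$. Measuring the first two registers of the target state finds a fixed state with probability at least $1/2$, and the measured index then reveals $\sum_jb_j$. Guessing at random otherwise, we obtain the parity with probability at least $3/4-1/20>2/3$. Equation~\eqref{eq:adv} with $\tau=3p\delta/2$ gives $T=\Omega(1/\gamma\delta)$.

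For part (c), take $J=n=p$, $N=1$, $X=I$, and $E_j(b)=-(2j-b)\delta$. The list of eigenvalues determines $b$. Equation~\eqref{eq:adv} with $\tau=\delta$ gives $T=\Omega(p/\delta)$.

\subsection{The Cost of Choosing Phases}
For part (b), we work on $\C^{p-2}\oplus\C^2\oplus\C^D$, and $X$ is the inclusion of the first two summands. On the first summand, $H$ is fixed, with eigenvalues $-p\delta,\dots,-3\delta$. For $u\in SU(2)$ and $w\in U(D)$ with columns $u_i$ and $w_i$, define the rest of $H$ as
\begin{equation*}
-2\delta|y_1\rangle\langle y_1|-\delta|y_2\rangle\langle y_2|,\qquad y_i=\gamma u_i\oplus\sqrt{1-\gamma^2}\,w_i .
\end{equation*}
The vectors $y_1,y_2$ are orthonormal, all levels are resolved, and Eq.~\eqref{eq:overlap} holds. For $k=p-2$ we have $v_k=y_1$.

Fix one circuit $\U$ with at most $T$ queries. We may assume $T\le1/\gamma\delta\epsilon$. Define
\begin{equation*}
F(u,w)=\langle k,y_1,0|\,\U\,|k,0\rangle,\qquad\text{so that}\qquad e_k^2=2-2|F(u,w)| .
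\end{equation*}
Changing $(u,w)$ moves each $y_i$ by at most $\Delta=\gamma\|u-u'\|+\|w-w'\|$, and moves $H$ by at most $6\delta\Delta$. By Eq.~\eqref{eq:lip}, $F$ changes by at most $(1+12T\delta)\Delta$. With $\Lambda=1+12T\gamma\delta$, the function $F$ is therefore $\Lambda$-Lipschitz in $u$ and $(\Lambda/\gamma)$-Lipschitz in $w$.

Let $\bar F(u)=\E_wF(u,w)$ under Haar measure. A real function on $U(D)$ with Lipschitz constant $\Gamma$ in the Hilbert--Schmidt norm exceeds its mean by $t$ with probability at most $\exp[-(D-2)t^2/24\Gamma^2]$ \cite[Theorem~5.17]{Meckes}. Since $\Lambda\le13/\epsilon$, we can choose $D=O((\gamma\epsilon)^{-2})$ so that
\begin{equation}\label{eq:conc}
\E_w|F(u,w)-\bar F(u)|\le1/4\qquad\text{for every }u .
\end{equation}

Let $d_\theta={\rm diag}(e^{i\theta},e^{-i\theta})$. Multiplying $u$ and the first two columns of $w$ on the right by $d_\theta$ leaves $H$ unchanged and multiplies $y_1$ by $e^{i\theta}$. Invariance of Haar measure gives
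\begin{equation*}
\bar F(ud_\theta)=e^{-i\theta}\bar F(u).
\end{equation*}
If $\bar F$ had no zero, it would map the loop $\theta\mapsto d_\theta$ to a loop that winds once around the origin. This is impossible, because $SU(2)$ is simply connected. Hence $\bar F$ vanishes on a circle $\{u^*d_\theta\}$.

For elements of $SU(2)$, the operator norm distance equals the distance between first columns. The squared distance from $u$ to the circle is thus $2-2|\langle u_1^*|u_1\rangle|\le2(1-|\langle u_1^*|u_1\rangle|^2)$. For Haar-random $u$, the squared overlap is uniform on $[0,1]$. The points within $\rho=1/4\Lambda$ of the circle therefore have measure at least $\rho^2/2$. At these points $|\bar F|\le1/4$, and Eq.~\eqref{eq:conc} gives $\E_we_k^2\ge1$. It follows that
\begin{equation*}
\E_{u,w}\,e_k^2\ge\frac1{32\Lambda^2}.
\end{equation*}
This holds for every fixed circuit, so it also holds after averaging over a random circuit drawn independently of the input. The assumed accuracy forces $\Lambda\ge1/6\epsilon$. For $\epsilon\le1/12$, we conclude that $T\ge1/(144\gamma\delta\epsilon)$.

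\end{document}
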